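\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Krat}{\mathcal{K}_{\mathrm{rat}}}
\newcommand{\wA}{\mathsf{A}}
\newcommand{\wB}{\mathsf{B}}
\newcommand{\wC}{\mathsf{C}}
\newcommand{\wW}{\mathsf{W}}
\newcommand{\be}{\mathbf{e}}
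\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\begin{document}

\title[Joint ergodicity via a substitution rule]{Joint ergodicity and seminorm
control for commuting transformations via a substitution rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Kuca characterized the sequences that are jointly ergodic for
commuting transformations, and proved that the Host-Kra factors are
characteristic when the iterates are pairwise independent polynomials. We derive
both theorems from one rule for box factors, which is proved by a single
application of the Cauchy-Schwarz inequality on a relatively independent
self-joining. The rule does the work of degree lowering, of concatenation, and
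of seminorm smoothing. It also gives a seminorm estimate for arbitrary
polynomials with values in $\Z^k$. A variant of its proof gives the joint
ergodicity criteria for a fixed system, with one hypothesis removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and goals}
Let $(X,\mu,T_1,\ldots,T_\ell)$ be a \emph{system}, that is, a Lebesgue
probability space with commuting invertible measure preserving transformations.
For sequences $a_1,\ldots,a_\ell\colon\N\to\Z$ and bounded functions
$f_1,\ldots,f_\ell$, one wants to describe the behavior in $L^2(\mu)$ of
\begin{equation}\label{E:A}
A_N(f_1,\ldots,f_\ell):=\frac1N\sum_{n=1}^N T_1^{a_1(n)}f_1\cdots T_\ell^{a_\ell(n)}f_\ell .
\end{equation}
For polynomial sequences, Walsh~\cite{Wa} proved that the limit exists. The
Host-Kra factors were shown to be characteristic for a single transformation in
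\cite{HKb,Le}, and for polynomials of distinct degrees in \cite{CFH}.
Frantzikinakis and Kuca~\cite{FK} then proved two theorems, from which they
deduced several conjectures in the area.
\begin{enumerate}[(1)]
\item (Joint ergodicity criteria) If Gowers-Host-Kra seminorms control
\eqref{E:A}, then the expected limit formula holds as soon as it holds for
eigenfunctions.
\item (Seminorm control) These seminorms do control \eqref{E:A} when the
sequences are pairwise independent polynomials.
\end{enumerate}

The two proofs in \cite{FK} are long and have different mechanisms. The first is
a degree lowering argument in the line of \cite{Pe,PP,Fr}, carried out on
ergodic components. The second starts from the box seminorm estimate of
\cite{DFKS}, which needs a PET induction that tracks coefficients, as well as
the concatenation theorems of Tao and Ziegler~\cite{TZ}. This estimate is then
improved by ``seminorm smoothing'', which moves the control back and forth
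between different functions.

Both arguments have since been reworked. Kuca's survey \cite[Section~5]{Ku}
presents another version of degree lowering. Donoso, Koutsogiannis, Kuca, Sun,
and Tsinas gave quantitative versions of concatenation and smoothing
\cite{DKKSTa}, and later reorganized smoothing around a relative concatenation
theorem \cite{DKKSTb}. He and Shao~\cite{HS} developed smoothing for vector
polynomials over finite fields. All the proofs of (2) that we know of first
obtain a box seminorm estimate with explicit directions and then smooth it.

Our goal is to prove (1) and (2), at full strength, from one short statement,
Proposition~\ref{P:sub}. Informally, it says:
\begin{quote}
if a box seminorm controls an average on the $K$-invariant functions, then the
directions of that seminorm can be substituted for $K$ in any other box seminorm
that controls the average.
\end{quote}
We use no lemma of \cite{FK}, no concatenation theorem, no earlier seminorm
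estimate for polynomials, and no convergence theorem for \eqref{E:A}. Apart from
classical facts, our inputs are those stated in Section~\ref{S:background}. The
proof of (2) needs only the basic properties of box seminorms.

\subsection{Structure of the paper}
The statements are in Section~\ref{S:results} and the background is in
Section~\ref{S:background}. Section~\ref{S:sub} proves the substitution rule.
Sections~\ref{S:joint} and~\ref{S:poly} deduce (1) and (2), and can be read in
either order.

\subsection{Definitions and notation}
We put $[N]:=\{1,\ldots,N\}$ and $e(t):=e^{2\pi it}$, and write $\E_{n\in[N]}$
for the average over $[N]$. For a subgroup $H\subseteq\Z^k$, the symbol
$\E_{\bh\in H}$ denotes the limit of averages along any F\o lner sequence of
$H$. A system with $k$ transformations is also called a $\Z^k$-system, and
$T^{\bv}:=T_1^{v_1}\cdots T_k^{v_k}$. The standard basis of $\Z^k$ is
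$\be_1,\ldots,\be_k$, and $E_j:=\langle\be_j\rangle$. We abbreviate the $L^2$
norm to $\norm{\cdot}_2$, and write $f\perp\CY$ when $\E(f|\CY)=0$.

The invariant factors of a transformation and of a subgroup are $\CI(T)$ and
$\CI(H)$, and $\Krat(T):=\bigvee_{r\in\N}\CI(T^r)$. The set $\CE(T)$ of
\emph{non-ergodic eigenfunctions} consists of the functions $\chi$ with
$|\chi|\in\{0,1\}$ and $T\chi=e(t)\chi$, where $t\colon X\to[0,1)$ is measurable
and $T$-invariant.

\section{Main results}\label{S:results}

\subsection{Joint ergodicity for general sequences}
We treat two cases together. The letter $\CR$ stands for $\CI$ in the
\emph{invariant case} and for $\Krat$ in the \emph{rational case}. The limit
formula in question is
\begin{equation}\label{E:formula}
\lim_{N\to\infty}\norm{A_N(f_1,\ldots,f_\ell)-
A_N\big(\E(f_1|\CR(T_1)),\ldots,\E(f_\ell|\CR(T_\ell))\big)}_2=0 .
\end{equation}
In the invariant case it says that \eqref{E:A} converges to
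$\prod_j\E(f_j|\CI(T_j))$. The next definitions come from \cite{FK}. The
seminorms $\nnorm{\cdot}_{s,T}$ and factors $\CZ_s(T)$ are recalled in
Section~\ref{S:background}.

\begin{definition}
The sequences $a_1,\ldots,a_\ell$ are \emph{good for seminorm control for a
system} if, for some $s\in\N$ and every $m\in[\ell]$, the averages \eqref{E:A}
of bounded functions tend to $0$ in $L^2(\mu)$ provided that
$\nnorm{f_m}_{s,T_m}=0$ and $f_j\in\CE(T_j)$ for all $j>m$.

They are \emph{good for $\CR$-equidistribution} if
$\E_{n\in[N]}\,e(a_1(n)t_1+\cdots+a_\ell(n)t_\ell)\to0$ whenever one of
$t_1,\ldots,t_\ell\in[0,1)$ is nonzero (invariant case), or is irrational
(rational case).
\end{definition}

The global criteria are \cite[Theorems~2.1 and~2.2]{FK}.

\begin{theorem}\label{T:global}
For $a_1,\ldots,a_\ell\colon\N\to\Z$, formula \eqref{E:formula} holds for all
systems and all bounded functions if and only if the sequences are good for
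$\CR$-equidistribution and good for seminorm control for every system.
\end{theorem}

The local criteria are \cite[Theorems~2.5 and~2.6]{FK}.

\begin{theorem}\label{T:local}
For $a_1,\ldots,a_\ell\colon\N\to\Z$ and a fixed system, formula
\eqref{E:formula} holds for all bounded functions if and only if it holds for
all $f_1\in\CE(T_1),\ldots,f_\ell\in\CE(T_\ell)$ and the sequences are good for
seminorm control for this system.
\end{theorem}

\begin{remark}
In the rational case, \cite[Theorem~2.6]{FK} also assumes \eqref{E:formula} for
tuples consisting of one arbitrary function and $\ell-1$ rational
eigenfunctions. This assumption turns out to be redundant.
\end{remark}

\subsection{Characteristic factors for polynomials}
As in \cite{FK}, polynomials have integer coefficients and vanish at $0$.
Nonzero polynomials are \emph{pairwise independent} if no two are proportional.
The next statement is \cite[Theorem~2.8]{FK}.

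\begin{theorem}\label{T:pairwise}
For $d,\ell\in\N$ there is $s\in\N$ with the following property. If
$a_1,\ldots,a_\ell$ are pairwise independent polynomials of degree at most $d$,
then in every system the averages \eqref{E:A} of bounded functions tend to $0$
in $L^2(\mu)$ whenever $f_m\perp\CZ_s(T_m)$ for some $m\in[\ell]$. For nonzero
polynomials that are not pairwise independent, this conclusion fails for every
$s$.
\end{theorem}

We deduce it from an estimate that assumes no independence. Its seminorm
involves the groups generated by all the values of the polynomials, whereas
\cite[Theorem~2.5]{DFKS} involves leading coefficients.

\begin{theorem}\label{T:box}
For $d,k,\ell\in\N$ there is $s\geq2$ with the following property. Let
$\bp_1,\ldots,\bp_\ell\in\Z[n]^k$ have degree at most $d$, and let
$\Gamma_j\subseteq\Z^k$ be the group generated by the values of $\bp_j$. If $f$
is a bounded function on a $\Z^k$-system and
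$\nnorm{f}_{(\Gamma_1\cdots\Gamma_\ell)^s}=0$, then
\[
\lim_{N\to\infty}\ \sup_{|f_1|,\ldots,|f_\ell|\leq1}
\Big|\E_{n\in[N]}\int f\cdot T^{\bp_1(n)}f_1\cdots T^{\bp_\ell(n)}f_\ell\,d\mu\Big|=0 .
\]
\end{theorem}

Together, Theorems~\ref{T:global} and~\ref{T:pairwise} give
\cite[Theorem~2.10]{FK}.

\begin{corollary}
For linearly independent polynomials, \eqref{E:formula} holds with $\CR=\Krat$
for all systems and all bounded functions.
\end{corollary}

\begin{proof}
Theorem~\ref{T:pairwise} gives seminorm control. By linear independence, each
$t_j$ is a rational combination of the coefficients of $\sum_jt_ja_j$. So if
some $t_j$ is irrational, one of these coefficients is too, and Weyl's theorem
gives the equidistribution required in Theorem~\ref{T:global}.
\end{proof}

\subsection{Key ideas and their sources}
\subsubsection{The substitution rule}
We work with conditional expectations onto box factors, rather than with
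correlating functions supplied by an inverse theorem. These projections commute.
So extracting the structured part of a function does not destroy any uniformity
that it already has. This is why the argument can stay with one function of the
average throughout. We also replace averages of multiplicative derivatives by a
single function on a self-joining, so that purely qualitative hypotheses
suffice.

Several ingredients are borrowed. Passing to a weak limit built from the other
functions, and applying Cauchy-Schwarz without doubling $n$, is the idea behind
the dual-difference interchange of \cite{Pe,PP,Fr,FK}. Letting a subgroup act on
one coordinate of a self-joining is the device behind Host's magic
extensions~\cite{Ho}. The closest earlier statement that we know of is the
relative concatenation theorem of \cite{DKKSTb}, which also changes some
directions of a box factor while keeping the others.

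\subsubsection{Joint ergodicity}
We keep the induction of \cite{Fr,FK} on the number of functions that are not
eigenfunctions. Its hypothesis lowers the degree of a seminorm from $2$ to $1$,
and the rule then lowers every degree.

\subsubsection{Polynomial sequences}
Consider the function $f_2$ in $\E_{n\in[N]}\,T_1^{n^2}f_1\cdot T_2^{n^2+n}f_2$.
A plain PET induction~\cite{Be} shows that only box factors along nonzero
directions matter. We do not need to know these directions, because the rule
reduces the problem to the case where $f_2$ is invariant under one line
$K\subset\Z^2$. If $K=E_2$, then $f_2$ is $T_2$-invariant and we are done.
Otherwise we run PET again, using the invariance to compute the iterates of
$f_2$ modulo $K$; invariance is exploited in a related way in the ``ping'' step
of \cite{FK}. The new directions lie outside $K$, so the rule now reduces the
problem to $\Z^2$-invariant functions. In general we induct on the rank of the
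invariance group.

\section{Ergodic background}\label{S:background}

\subsection{Box seminorms and factors}
Fix a $\Z^k$-system. A \emph{word} $\wB=H_1\cdots H_s$ is a nonempty finite list
of subgroups of $\Z^k$, called its \emph{letters}. We write $\wB\wC$ for $\wB$
followed by $\wC$, and $\wB^r$ for $r$ copies of $\wB$. For $f\in L^\infty(\mu)$
let $\Delta_\bh f:=f\cdot T^\bh\bar f$, and define
\begin{equation}\label{E:box}
\nnorm{f}_H:=\norm{\E(f|\CI(H))}_2,\qquad
\nnorm{f}_{\wB H}^{2^{s+1}}:=\E_{\bh\in H}\nnorm{\Delta_\bh f}_{\wB}^{2^s}.
\end{equation}
We use the following standard facts, which need no ergodicity. They go back to
\cite{HKa,Ho}; see \cite{TZ} for general subgroups. The limits exist and define
seminorms that do not depend on the order of the letters. With $\mathcal C$
denoting conjugation, we have the Gowers-Cauchy-Schwarz inequality
\begin{equation}\label{E:GCS}
\Big|\E_{\bh_s\in H_s}\cdots\E_{\bh_1\in H_1}\int\prod_{\epsilon\in\{0,1\}^s}
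\mathcal C^{|\epsilon|}T^{\epsilon_1\bh_1+\cdots+\epsilon_s\bh_s}f_\epsilon\,d\mu\Big|
\leq\prod_{\epsilon\in\{0,1\}^s}\nnorm{f_\epsilon}_\wB .
\end{equation}
Finally, there is a factor $\CZ_\wB$ such that $\nnorm{f}_\wB=0$ if and only if
$f\perp\CZ_\wB$. We write $P_\wB:=\E(\,\cdot\,|\CZ_\wB)$. Note that
$\CZ_H=\CI(H)$, and that moving $H$ to the front of the word gives
\begin{equation}\label{E:front}
\nnorm{f}_{\wB H}^{2^{s+1}}=\E_{\bh_s\in H_s}\cdots\E_{\bh_1\in H_1}
\norm{\E(\Delta_{\bh_1}\cdots\Delta_{\bh_s}f|\CI(H))}_2^2 .
\end{equation}
The next two lemmas are also well known.

\begin{lemma}\label{L:letters}
\begin{enumerate}[(i)]
\item Adding a letter to a word does not decrease the seminorm. In particular,
$\CZ_{\wB H}$ contains $\CZ_\wB$ and $\CI(H)$.
\item Replacing a letter by a subgroup of it does not decrease the seminorm. If
the subgroup has finite index and the word has at least two letters, the factor
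does not change.
\item Replacing a letter $K$ by $K+H$ does not change the seminorm of an
$H$-invariant function.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take half of the functions in \eqref{E:GCS} to be $1$. Part (iii) and
the first claim of (ii) can be read off \eqref{E:front}. If $H'\subseteq H$ has
index $r$, then $\nnorm{f}_{\wB H'}^{2^{s+1}}\leq r\nnorm{f}_{\wB H}^{2^{s+1}}$,
because the terms averaged in \eqref{E:box} are nonnegative.
\end{proof}

\begin{lemma}\label{L:commute}
The projection $P_\wB$ commutes with $\E(\,\cdot\,|\CY)$ for every factor $\CY$,
and in particular with every $P_\wC$. If $\pi$ is a factor map, then
$P_\wB(\phi\circ\pi)=(P_\wB\phi)\circ\pi$.
\end{lemma}

\begin{proof}
Suppose that $\nnorm{f}_\wB=0$, and let $\phi:=\E(f|\CY)$. When all $f_\epsilon$
equal $\phi$, the left side of \eqref{E:GCS} is $\nnorm{\phi}_\wB^{2^s}$. It is
unchanged if one of them is replaced by $f$, so $\nnorm{\phi}_\wB=0$. Thus the
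self-adjoint operator $\E(\,\cdot\,|\CY)$ preserves the kernel of $P_\wB$, and
hence commutes with $P_\wB$.

It follows that $P_\wB$ restricts to an orthogonal projection of $L^2(\CY)$. Its
kernel is the closure of the bounded $\CY$-measurable functions of seminorm
zero. The projection $P_\wB$ of the factor system has the same kernel, which
gives the last claim.
\end{proof}

\subsection{Host-Kra factors and eigenfunctions}
The Gowers-Host-Kra seminorms and the Host-Kra factors are
$\nnorm{\cdot}_{s,T_j}:=\nnorm{\cdot}_{E_j^s}$ and
$\CZ_s(T_j):=\CZ_{E_j^{s+1}}$. Lemma~\ref{L:letters} gives
$\CR(T)\subseteq\CZ_1(T)$. We quote two more results.
\begin{itemize}
\item[(FH)] The closed linear span of $\CE(T)$ is $L^2(\CZ_1(T))$
\cite[Theorem~5.2]{FH}.
\item[(HK)] If $T$ is ergodic, then $\CZ_s(T)$ is generated by an increasing
sequence of factors, each with finitely many rational eigenvalues. This is a
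consequence of the structure theorem of \cite{HKa}.
\end{itemize}
We need (FH) because the hypotheses of Theorems~\ref{T:global}
and~\ref{T:local} are phrased in terms of $\CE(T)$. We need (HK), which is also
used in \cite{FK}, only for the rational case of Theorem~\ref{T:local}.

\section{The substitution rule}\label{S:sub}

\subsection{Negligible functions}
We single out one function of an average, and regard the product of the others
as a test.

\begin{definition}
A \emph{test class} assigns to every $\Z^k$-system a set of arrays
$(G_{N,n})_{N\in\N,\,n\in[N]}$ of $1$-bounded functions, called \emph{tests}.
Tests must be closed under entrywise products, conjugation, and composition with
factor maps (in particular, with the maps $T^\bv$).

A bounded function $f$ is \emph{negligible} if
$\E_{n\in[N]}\langle f,G_{N,n}\rangle\to0$ for every test. A \emph{test limit}
is a weak limit point in $L^2(\mu)$ of the sequence $\E_{n\in[N]}G_{N,n}$, for
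some test.
\end{definition}

Test limits are $1$-bounded. By weak compactness, $f$ is negligible if and only
if it is orthogonal to all test limits.

Fix a test class. For words $\wB,\wC$, we write $\wB\to\wC$ if, \emph{in every
system}, every bounded $\CZ_\wB$-measurable function $f\perp\CZ_\wC$ is
negligible. As $P_\wB$ and $P_\wC$ commute, these $f$ are exactly the functions
$P_\wB(1-P_\wC)\phi$ with $\phi$ bounded. Hence
\begin{equation}\label{E:arrow}
\wB\to\wC\quad\Longleftrightarrow\quad
P_\wB(1-P_\wC)F=0\ \text{ for every test limit $F$ of every system.}
\end{equation}
The relation is transitive, because
$P_\wA(1-P_\wC)=(1-P_\wC)P_\wA(1-P_\wB)+P_\wA P_\wB(1-P_\wC)$.

\subsection{The rule}

\begin{proposition}[Substitution rule]\label{P:sub}
Let $\wB,\wC$ be words and $H$ be a subgroup of $\Z^k$.
\begin{enumerate}[(i)]
\item If $\wB\to\wC$, then $\wB H\to\wC H$.
\item If $\wC$ is a single letter $K$, the conclusion holds under a weaker
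hypothesis: in every system, a bounded $\CZ_\wB$-measurable function is
negligible if it is orthogonal to $\CI(rK)$ for all $r\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=\lim_i\E_{n\in[N_i]}G_{N_i,n}$ be a test limit on $X$, and let
$g:=F-P_{\wC H}F$. By \eqref{E:arrow}, we must show that $\nnorm{g}_{\wB H}=0$.

Disintegrate $\mu=\int\mu_z\,d\mu(z)$ over $\CI(H)$. Equip $X^2$ and $X^3$ with
the relatively independent joinings
\[
\nu_2:=\int\mu_z\times\delta_z\,d\mu(z),\qquad
\nu_3:=\int\mu_z\times\mu_z\times\delta_z\,d\mu(z).
\]
They are invariant under the diagonal action of $\Z^k$, to which the words $\wB$
and $\wC$ will refer. They are also invariant under a copy $\tilde H$ of $H$
that acts on the first coordinate only. We apply Section~\ref{S:background} to
the resulting actions of $\Z^k\times\tilde H$. On $X^2$, let
\[
U:=P_\wB(g\otimes\bar g).
\]
By \eqref{E:front} we have $\nnorm{g\otimes\bar g}_\wB=\nnorm{g}_{\wB H}^2$, so
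it suffices to prove that $U=0$.

Write $Q:=P_{\wC\tilde H}$, on either space. A function that does not depend on
the first coordinate is $\tilde H$-invariant, hence
$\CZ_{\wC\tilde H}$-measurable, and can be pulled out of $Q$. On functions of
the first coordinate, $Q$ acts as $P_{\wC H}$ by Lemma~\ref{L:commute}.
Therefore $g\otimes\bar g=(1-Q)(F\otimes\bar g)$. Since $P_\wB$ and $Q$ commute,
we get
\begin{equation}\label{E:U}
QU=0\qquad\text{and}\qquad\norm{U}_2^2=\langle U,F\otimes\bar g\rangle .
\end{equation}

On $X^3$, let $W(x,y,z):=U(x,z)\overline{U(y,z)}$. By Lemma~\ref{L:commute},
this function is $\CZ_\wB$-measurable. Its second factor can be pulled out of
$Q$, and $Q$ annihilates the first. So $W\perp\CZ_{\wC\tilde H}$. By
Lemma~\ref{L:letters}, this factor contains $\CZ_\wC$, and in case (ii) it
contains every $\CI(rK)$. In both cases, the hypothesis for the diagonal action
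on $X^3$ shows that $W$ is negligible.

Now insert the definition of $F$ in \eqref{E:U}, and apply the Cauchy-Schwarz
inequality in $(n,z)$:
\begin{align*}
\norm{U}_2^4&=\lim_{i\to\infty}\Big|\E_{n\in[N_i]}\int g(z)
\Big(\int U(x,z)\,\overline{G_{N_i,n}(x)}\,d\mu_z(x)\Big)d\mu(z)\Big|^2\\
&\leq\norm{g}_2^2\,\limsup_{i\to\infty}\E_{n\in[N_i]}
\int W(x,y,z)\,\overline{G_{N_i,n}(x)}\,G_{N_i,n}(y)\,d\nu_3 .
\end{align*}
The array $G_{N,n}(x)\overline{G_{N,n}(y)}$ is a test on $X^3$. Hence the right
side is $0$.
\end{proof}

\begin{corollary}\label{C:sub}
If $K_1,\ldots,K_s$ are subgroups with $K_i\to\wC$ for all $i$, then
$K_1\cdots K_s\to\wC^s$.
\end{corollary}

\begin{proof}
By the rule, we may append the same letters to both sides of an arrow. The order
of the letters is irrelevant, so
$K_1K_2\cdots K_s\to\wC K_2\cdots K_s\to\wC^2K_3\cdots K_s\to\cdots\to\wC^s$.
\end{proof}

\section{Proof of Theorems~\ref{T:global} and~\ref{T:local} -- Joint ergodicity}
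\label{S:joint}

\subsection{Preparation for induction}\label{SS:prep}
If \eqref{E:formula} holds for all bounded functions on a system, then seminorm
control holds with $s=2$, as $\CR(T_m)\subseteq\CZ_1(T_m)$. If it holds for the
circle rotations $T_jx:=x+t_j$ and the functions $f_j(x):=e(x)$, then
$\CR$-equidistribution follows. So the conditions in both theorems are
necessary. We turn to their sufficiency.

For $0\leq m\leq\ell$, consider the following property of a system.
\begin{itemize}
\item[$(S_m)$] Formula \eqref{E:formula} holds for all bounded functions such
that $f_j$ is $\CZ_1(T_j)$-measurable for every $j>m$.
\end{itemize}
We want to prove $(S_\ell)$. Note that
$\norm{A_N(f_1,\ldots,f_\ell)}_2\leq\norm{f_j}_2\prod_{i\neq j}\norm{f_i}_\infty$.
So by (FH) and linearity we may replace $\CE(T_j)$ by $L^\infty(\CZ_1(T_j))$ in
our hypotheses, one index at a time. For Theorem~\ref{T:local}, this gives
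$(S_0)$.

For Theorem~\ref{T:global}, let $\chi_j\in\CE(T_j)$ satisfy
$T_j\chi_j=e(t_j)\chi_j$. Then
\[
A_N(\chi_1,\ldots,\chi_\ell)(x)=\chi_1(x)\cdots\chi_\ell(x)\,
\E_{n\in[N]}\,e\Big(\sum_ja_j(n)t_j(x)\Big).
\]
By the ergodic theorem for the powers of $T_j$, the function
$\E(\chi_j|\CR(T_j))$ equals $\chi_j\mathbf 1_{\{t_j=0\}}$ in the invariant case
and $\chi_j\mathbf 1_{\{t_j\in\Q\}}$ in the rational case. Hence
$\CR$-equidistribution and bounded convergence give \eqref{E:formula} for
$\chi_1,\ldots,\chi_\ell$. Thus every system satisfies $(S_0)$.

Now fix $m\in[\ell]$, and write $T:=T_m$, $E:=E_m$, $\CZ_t:=\CZ_t(T)$, and
$\CR:=\CR(T)$. We use the tests
\[
G_{N,n}:=T^{-a_m(n)}\Big(g_N\prod_{j\neq m}T_j^{a_j(n)}\bar f_j\Big),
\]
where $g_N$ and $f_j$ are $1$-bounded and $f_j$ is $\CZ_1(T_j)$-measurable for
$j>m$. They form a test class by Lemma~\ref{L:commute}. We have
$\E_{n\in[N]}\langle f_m,G_{N,n}\rangle=\langle A_N(f_1,\ldots,f_\ell),g_N\rangle$.
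So $f_m$ is negligible exactly when \eqref{E:A} tends to $0$ in $L^2(\mu)$ for
all such $f_j$, $j\neq m$. For $t\in\N$, consider the following property of a
system.
\begin{itemize}
\item[$(D_t)$] Every bounded $\CZ_t$-measurable function $f\perp\CR$ is
negligible.
\end{itemize}

Suppose that a system has seminorm control and satisfies $(S_{m-1})$. The second
assumption gives $(D_1)$. The first gives $s\in\N$ such that
\begin{equation}\label{E:control}
\text{every bounded function $f\perp\CZ_s$ is negligible.}
\end{equation}
If $(D_s)$ also holds, then $f_m-\E(f_m|\CR)$ is negligible for every bounded
$f_m$. We may then replace $f_m$ by the $\CZ_1$-measurable function
$\E(f_m|\CR)$, and $(S_m)$ follows from $(S_{m-1})$. It therefore remains to
pass from $(D_t)$ to $(D_{t+1})$.

\subsection{The global result}
By induction on $m$ and $t$, assume that all systems satisfy $(D_t)$.
Proposition~\ref{P:sub}(ii), with $\wB=E^{t+1}$ and $K=H=E$, gives
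$E^{t+2}\to E^2$. Let $f\perp\CR$ be bounded and $\CZ_{t+1}$-measurable. This
arrow says that $f-\E(f|\CZ_1)$ is negligible, and $\E(f|\CZ_1)$ is negligible by
$(D_1)$. So all systems satisfy $(D_{t+1})$, and Theorem~\ref{T:global} is
proved.\qed

\subsection{The local result}
Here nothing is assumed about self-joinings, so we imitate the proof of
Proposition~\ref{P:sub} with finite averages. We need one lemma.

\begin{lemma}\label{L:wm}
If $g$ is bounded and $\CZ_s$-measurable, and $g\perp\CZ_1$, then
\[
\lim_{M\to\infty}\ \sup_{|v|\leq1}\ \E_{h\in[M]}\norm{\E(v\cdot T^hg|\CR)}_2^2=0 .
\]
\end{lemma}

\begin{proof}
The average equals
$\int(v\otimes\bar v)\cdot\E_{h\in[M]}(T\times T)^h(g\otimes\bar g)\,d(\mu\times_\CR\mu)$.
It is bounded by the $L^2$ norm of the second factor. By the mean ergodic
theorem, the square of this norm tends to
\[
\Theta(g):=\E_{h\in\Z}\norm{\E(\bar g\cdot T^hg|\CR)}_2^2 .
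\]
In the invariant case, $\Theta(g)=\nnorm{g}_{2,T}^4=0$.

In the rational case we have
$\norm{\E(\phi|\CR)}_2^2=\lim_r\E_{n\in\Z}\langle T^{r!n}\phi,\phi\rangle$. So
$\Theta(g)$ is the integral of the corresponding quantities over the ergodic
components of $T$. The hypotheses on $g$ pass to almost every component
\cite[Section~3]{CFH}, and we may assume that $T$ is ergodic.

Let $\CY_i$ be the factors given by (HK), and let $g_i:=\E(g|\CY_i)$. Then
$g_i\perp\CZ_1$ by Lemma~\ref{L:commute}. On $L^2(\CY_i)$, the projection onto
$\CR$ agrees with the projection onto $\CI(T^{r_i})$ for some $r_i\in\N$. Hence
$\Theta(g_i)=\nnorm{g_i}^4_{(r_iE)E}=0$ by Lemma~\ref{L:letters}(ii). As the
$g_i$ are uniformly bounded and tend to $g$ in $L^2(\mu)$, we get $\Theta(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
Assume $(D_t)$. Let $F=\lim_i\E_{n\in[N_i]}G_{N_i,n}$ be a test limit. It is
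$\CZ_s$-measurable by \eqref{E:control}. Let
\[
g:=F-\E(F|\CZ_t),\qquad u_h:=\E(\bar g\cdot T^hg|\CZ_t).
\]
Since $gu_h\perp\CZ_t$, we have
$\langle gu_h,T^hF\rangle=\langle gu_h,T^hg\rangle=\norm{u_h}_2^2$. Average over
$h\in[M]$, insert the definition of $F$, and remove $g$ by the Cauchy-Schwarz
inequality. As $\norm{g}_2\leq1$, this gives
\begin{align*}
\big(\E_{h\in[M]}\norm{u_h}_2^2\big)^2
&\leq\limsup_{i\to\infty}\E_{h,h'\in[M]}\E_{n\in[N_i]}
\big\langle u_h\bar u_{h'},\,T^hG_{N_i,n}\cdot T^{h'}\overline{G_{N_i,n}}\big\rangle\\
&\leq\E_{h,h'\in[M]}\norm{\E(u_h\bar u_{h'}|\CR)}_2
=\E_{h,h'\in[M]}\norm{\E(\bar g\,\bar u_{h'}\cdot T^hg|\CR)}_2 .
\end{align*}
The second inequality holds because $u_h\bar u_{h'}-\E(u_h\bar u_{h'}|\CR)$ is
negligible by $(D_t)$. The equality holds because $\CR\subseteq\CZ_t$.

By Lemma~\ref{L:wm}, the right side tends to $0$ as $M\to\infty$. So the
uniformly bounded functions $u_h$ tend to $0$ in $L^2(\mu)$ along a set of
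density one, and
\[
\nnorm{g}_{t+2,T}^{2^{t+2}}
=\lim_{M\to\infty}\E_{h\in[M]}\nnorm{\bar g\cdot T^hg}_{t+1,T}^{2^{t+1}}
=\lim_{M\to\infty}\E_{h\in[M]}\nnorm{u_h}_{t+1,T}^{2^{t+1}}=0 .
\]
Thus $\E(F|\CZ_{t+1})=\E(F|\CZ_t)$, and this equals $\E(F|\CR)$ by $(D_t)$. As
$F$ was an arbitrary test limit, $(D_{t+1})$ holds. By Section~\ref{SS:prep},
the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{T:pairwise} and~\ref{T:box} -- Seminorm control}
\label{S:poly}

\subsection{A PET bound with unspecified directions}
Fix $d$. A \emph{family} is a finite set $\CP\subset\Z[n]^k$ of polynomials of
degree at most $d$ that vanish at $0$. Let
\[
\CN_\CP(f):=\limsup_{N\to\infty}\ \sup_{|f_\bp|\leq1}
\Big|\E_{n\in[N]}\int f\prod_{\bp\in\CP}T^{\bp(n)}f_\bp\,d\mu\Big| .
\]
A subgroup $H$ is \emph{saturated} if $\Z^k/H$ is torsion free. For such $H$,
let $\deg_H\bp$ be the degree of $\bp$ modulo $H$, with $\deg_H\bp:=0$ if
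$\bp\equiv\bz$ modulo $H$. A family is \emph{nondegenerate modulo $H$} if all
its members have $\deg_H\bp\geq1$.

\begin{proposition}\label{P:PET}
There is $s=s(d,\ell)\geq2$ with the following property. Let $H$ be saturated,
and let $\CP$ be a family that is nondegenerate modulo $H$, with
$1\leq|\CP|\leq\ell$. Let $f$ be bounded and $H$-invariant, and suppose that
$\nnorm{f}_{\langle\bv_1\rangle\cdots\langle\bv_s\rangle}=0$ for all
$\bv_1,\ldots,\bv_s\in\Z^k\setminus H$. Then $\CN_\CP(f)=0$.
\end{proposition}

\begin{proof}
We may assume that $f$ is $1$-bounded. For a nonempty nondegenerate family
$\CP$, let $D$ be the maximum of $\deg_H$ on $\CP$, and let $\CQ\subseteq\CP$ be
the set where it is attained. For $\bq\in\CQ$ and $i\in[d]$, let $w_i$ be the
number of distinct leading coefficients among those polynomials $\bp-\bq$,
$\bp\in\CQ$, that have degree $i$. These degrees and coefficients are taken in
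$\Z^k$, not modulo $H$. Choose $\bq$ so that $(D,w_d,\ldots,w_1)$ is
lexicographically least, and call this tuple the \emph{weight} of $\CP$.

\smallskip
\textbf{Step 1: The van der Corput inequality.}
For $\bp\in\CP\cup\{\bz\}$ and $h\in\N$, let
\[
\bp^h(n):=\bq(n)+(\bp-\bq)(n+h)-(\bp-\bq)(h).
\]
Note that $\deg_H(\bp^h-\bp)<D$. Let $\CP_h$ consist of $\bp$ and $\bp^h$ for
all $\bp\in\CP\setminus\{\bq\}$, together with $\bz^h$ if $D\geq2$. We claim
that every $1$-bounded $H$-invariant function $\phi$ satisfies
\begin{equation}\label{E:vdC}
\CN_\CP(\phi)^2\leq2\limsup_{M\to\infty}\E_{h\in[M]}\,\CN_{\CP_h}(\phi_h),\qquad
\phi_h:=\begin{cases}\phi&\text{if }D\geq2,\\
\Delta_{-\bq(h)}\phi&\text{if }D=1.\end{cases}
\end{equation}
Put $f_\bz:=\phi$ and $\xi_n:=\prod_\bp T^{(\bp-\bq)(n)}f_\bp$, with the product
taken over $(\CP\cup\{\bz\})\setminus\{\bq\}$. After composing with
$T^{-\bq(n)}$, we see that the average defining $\CN_\CP(\phi)$ has modulus at
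most $\norm{\E_{n\in[N]}\xi_n}_2$. The van der Corput inequality gives
\[
\norm{\E_{n\in[N]}\xi_n}_2^2\leq
2\,\E_{h\in[M]}\big|\E_{n\in[N]}\langle\xi_n,\xi_{n+h}\rangle\big|+O(1/M+M/N),
\]
with an absolute implied constant. Composing with $T^{\bq(n)}$, we get
\[
\langle\xi_n,\xi_{n+h}\rangle=\int\prod_\bp T^{\bp(n)}f_\bp\cdot
T^{\bp^h(n)}\big(T^{(\bp-\bq)(h)}\bar f_\bp\big)\,d\mu .
\]
Multiplying together functions with the same iterate, we obtain \eqref{E:vdC}
for $D\geq2$. If $D=1$, then $\bz^h$ takes values in $H$. The two factors with
$\bp=\bz$ then combine to $\phi_h$, and \eqref{E:vdC} follows again.

We call the nondegenerate families among the $\CP_h$ the \emph{children} of
$\CP$. If $D=1$, then $\bp^h\equiv\bp$ modulo $H$, so every $\CP_h$ is a child.
If $D\geq2$, then $\CP_h$ is a child for all but finitely many $h$. Indeed,
$\deg_H\bz^h=D-1\geq1$. For $\bp\in\CP$, the coefficients of $\bp^h$ in the free
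group $\Z^k/H$ are polynomials in $h$, and they do not all vanish at $h=0$.

\smallskip
\textbf{Step 2: Termination.}
Every nonempty child has smaller weight than $\CP$. This is clear if
$\CQ=\{\bq\}$, because then $D$ drops. Otherwise $D$ is unchanged, and the new
set $\CQ$ consists of $\bp$ and $\bp^h$ for $\bp\in\CQ\setminus\{\bq\}$. Choose
$\bq'\in\CQ\setminus\{\bq\}$ with $i:=\deg(\bq'-\bq)$ minimal. The polynomials
$\bp-\bq$ and $\bp^h-\bq$ have the same leading term. Subtracting $\bq'-\bq$
from them keeps the leading terms of degree greater than $i$. It translates the
leading coefficients of degree $i$, and sends one of them to zero. So, relative
to $\bq'$, the numbers $w_d,\ldots,w_{i+1}$ are unchanged and $w_i$ drops by
one.

A child has at most twice as many members as its parent, and families of bounded
size have finitely many possible weights. By induction on the weight, the length
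of a chain of successive children is therefore bounded in terms of the weight
and size of its first family. Hence there is $t=t(d,\ell)\geq1$ such that every
chain starting at our family has at most $t$ steps.

\smallskip
\textbf{Step 3: Families that are linear modulo $H$.}
Let $V\subset\Z^k\setminus H$ be finite and nonempty. Let $\CP'$ be a family each
of whose members is congruent modulo $H$ to $n\bv$ for some $\bv\in V$. Its
children have the same property. Suppose that all chains starting at $\CP'$ have
at most $r$ steps, and that the word $\wB$ contains each letter
$\langle\bv\rangle$, $\bv\in V$, at least $r+1$ times. We claim that
\[
\CN_{\CP'}(\phi)\leq2\nnorm{\phi}_\wB
\qquad\text{for all $1$-bounded $H$-invariant $\phi$.}
\]
If $\CP'$ is empty, the left side is $|\int\phi\,d\mu|$ and the claim is clear.
Otherwise $r\geq1$, and the chosen member $\bq$ of $\CP'$ is congruent to $n\bv$
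for some $\bv\in V$. Write $\wB=\wB'\langle\bv\rangle$. Then \eqref{E:vdC},
induction on $r$, H\"older's inequality, and \eqref{E:box} give
\[
\CN_{\CP'}(\phi)^2\leq4\limsup_{M\to\infty}\E_{h\in[M]}\nnorm{\Delta_{-h\bv}\phi}_{\wB'}
\leq4\nnorm{\phi}_\wB^2 .
\]

\smallskip
\textbf{Step 4: Conclusion.}
Take $s:=2^t\ell(t+1)$. Let $\CP'$ be $\CP$ or one of its nonempty descendants,
so that $|\CP'|\leq2^t\ell$. We show by induction on the weight that
$\CN_{\CP'}(f)=0$. If $\CP'$ has $D=1$, this follows from Step~3, the hypothesis
on $f$, and Lemma~\ref{L:letters}(i). If it has $D\geq2$, it follows from
\eqref{E:vdC}, as $\CP'_h$ is a nonempty child for all but finitely many $h$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{T:box}]
Let $\CP:=\{\bp_1,\ldots,\bp_\ell\}$ and $\wW:=\Gamma_1\cdots\Gamma_\ell$. We use
the tests $G_{N,n}:=\prod_jT^{\bp_j(n)}f_{j,N}$ with $1$-bounded $f_{j,N}$. Then
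$f$ is negligible exactly when $\CN_\CP(f)=0$. With $s$ as in
Proposition~\ref{P:PET}, we prove by induction on $r\geq0$ that
\begin{equation}\label{E:claim}
H\to\wW^{s^r}\quad\text{for every saturated $H$ such that $\Z^k/H$ has rank at most $r$.}
\end{equation}
Every function is $\CZ_{\{\bz\}}$-measurable, so the case $H=\{\bz\}$, $r=k$ is
the theorem, with $s^k$ in place of $s$.

If $H$ contains some $\Gamma_j$, then
$\CI(H)\subseteq\CI(\Gamma_j)\subseteq\CZ_\wW$ and \eqref{E:claim} is trivial.
This covers $r=0$. Otherwise $\CP$ is nondegenerate modulo $H$. Let $F$ be a test
limit, and let
\[
g:=P_H\big(1-P_{\wW^{s^r}}\big)F .
\]
By \eqref{E:arrow}, we must show that $g=0$.

Let $\bv_1,\ldots,\bv_s\notin H$, and let $K_i$ be the saturated group that
contains $H+\langle\bv_i\rangle$ with finite index. Then $\Z^k/K_i$ has rank at
most $r-1$, so $K_i\to\wW^{s^{r-1}}$ by induction. Corollary~\ref{C:sub} gives
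$K_1\cdots K_s\to\wW^{s^r}$. Since the projections commute, \eqref{E:arrow} now
gives $\nnorm{g}_{K_1\cdots K_s}=0$. As $g$ is $H$-invariant,
Lemma~\ref{L:letters}(ii),(iii) turns this into
$\nnorm{g}_{\langle\bv_1\rangle\cdots\langle\bv_s\rangle}=0$.

The vectors $\bv_i\notin H$ were arbitrary, so $g$ is negligible by
Proposition~\ref{P:PET}. Therefore $\norm{g}_2^2=\langle g,F\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pairwise}]
Assume that the functions are $1$-bounded, and write
$A_N:=A_N(f_1,\ldots,f_\ell)$. Then
\[
\norm{A_N}_2^2=\E_{n\in[N]}\int f_m\cdot T^{-a_m(n)\be_m}\overline{A_N}\cdot
\prod_{j\neq m}T^{a_j(n)\be_j-a_m(n)\be_m}f_j\,d\mu .
\]
Apply Theorem~\ref{T:box} with $k=\ell$, $\bp_m:=-a_m\be_m$, and
$\bp_j:=a_j\be_j-a_m\be_m$ for $j\neq m$. The group $\Gamma_m$ has finite index
in $E_m$. For $j\neq m$, the polynomials $a_j$ and $a_m$ are linearly
independent, so $\Gamma_j$ has finite index in $E_j+E_m$. Hence there is
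$r\in\N$ such that every $\Gamma_j$ contains $rE_m$. By
Lemma~\ref{L:letters}(ii),
\[
\nnorm{f_m}_{(\Gamma_1\cdots\Gamma_\ell)^s}\leq\nnorm{f_m}_{(rE_m)^{\ell s}},
\]
and the right side vanishes when $f_m\perp\CZ_{\ell s-1}(T_m)$. This proves the
first assertion, as $\ell s-1$ depends only on $d$ and $\ell$.

For the converse we use the example in \cite{FK}. Suppose that $ba_i=ca_j$ with
$i\neq j$ and nonzero integers $b,c$. Let $R$ be weakly mixing, and let $f\neq0$
be bounded with integral zero. Take $T_i:=R^b$, $T_j:=R^c$, $f_i:=f$,
$f_j:=\bar f$, and let the other transformations be $R$ and the other functions
be $1$. Then $f_i\perp\CZ_s(T_i)$ for every $s$, but
$\int A_N\,d\mu=\norm{f}_2^2$ for every $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V.~Bergelson. Weakly mixing PET. \emph{Ergodic Theory Dynam.
Systems} \textbf{7} (1987), 337--349.

\bibitem{CFH} Q.~Chu, N.~Frantzikinakis, B.~Host. Ergodic averages of commuting
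transformations with distinct degree polynomial iterates. \emph{Proc. Lond.
Math. Soc.} \textbf{102} (2011), 801--842.

\bibitem{DFKS} S.~Donoso, A.~Ferr\'e Moragues, A.~Koutsogiannis, W.~Sun.
Decomposition of multicorrelation sequences and joint ergodicity.
arXiv:2106.01058.

\bibitem{DKKSTa} S.~Donoso, A.~Koutsogiannis, B.~Kuca, W.~Sun, K.~Tsinas.
Seminorm estimates and joint ergodicity for pairwise independent Hardy
sequences. arXiv:2410.15130.

\bibitem{DKKSTb} S.~Donoso, A.~Koutsogiannis, B.~Kuca, W.~Sun, K.~Tsinas.
Resolving the joint ergodicity problem for Hardy sequences. arXiv:2506.20459.

\bibitem{Fr} N.~Frantzikinakis. Joint ergodicity of sequences. \emph{Adv. Math.}
\textbf{417} (2023), 108918.

\bibitem{FH} N.~Frantzikinakis, B.~Host. Weighted multiple ergodic averages and
correlation sequences. \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018),
81--142.

\bibitem{FK} N.~Frantzikinakis, B.~Kuca. Joint ergodicity for commuting
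transformations and applications to polynomial sequences. \emph{Invent. Math.}
\textbf{239} (2025), 621--706. arXiv:2207.12288.

\bibitem{HS} D.~He, X.~Shao. On the multidimensional polynomial Szemer\'edi
theorem. arXiv:2611.17136.

\bibitem{Ho} B.~Host. Ergodic seminorms for commuting transformations and
applications. \emph{Studia Math.} \textbf{195} (2009), 31--49.

\bibitem{HKa} B.~Host, B.~Kra. Nonconventional ergodic averages and
nilmanifolds. \emph{Ann. of Math.} \textbf{161} (2005), 397--488.

\bibitem{HKb} B.~Host, B.~Kra. Convergence of polynomial ergodic averages.
\emph{Israel J. Math.} \textbf{149} (2005), 1--19.

\bibitem{Ku} B.~Kuca. Joint ergodicity -- 40 years on. arXiv:2603.18974.

\bibitem{Le} A.~Leibman. Convergence of multiple ergodic averages along
polynomials of several variables. \emph{Israel J. Math.} \textbf{146} (2005),
303--315.

\bibitem{Pe} S.~Peluse. On the polynomial Szemer\'edi theorem in finite fields.
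\emph{Duke Math. J.} \textbf{168} (2019), 749--774.

\bibitem{PP} S.~Peluse, S.~Prendiville. Quantitative bounds in the nonlinear
Roth theorem. \emph{Invent. Math.} \textbf{238} (2024), 865--903.

\bibitem{TZ} T.~Tao, T.~Ziegler. Concatenation theorems for anti-Gowers-uniform
functions and Host-Kra characteristic factors. \emph{Discrete Anal.} (2016),
Paper No.~13.

\bibitem{Wa} M.~Walsh. Norm convergence of nilpotent ergodic averages.
\emph{Ann. of Math.} \textbf{175} (2012), 1667--1688.

\end{thebibliography}

\end{document}
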